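# A short proof of Bourgain's mixing theorem for random walks on SU(d)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgain proved that the random walk on $SU(d)$ by rotations of adjacent coordinates, drawn from any measure that densely generates $SU(2)$, approximates Haar measure to accuracy $\varepsilon$ in time $C(d\log(1/\varepsilon))^C$. We give a short, self-contained proof with explicit exponents. All approximation by words takes place in $SU(2)$, starting from a net of fixed mesh. No spectral gap theorem, Solovay–Kitaev theorem or representation theory is assumed.

## 1. Introduction

Let $d\ge2$, let $G=SU(d)$, and let $m$ be its Haar probability measure. We write $|\cdot|$ for the operator norm and use the bi-invariant metric $|g-h|$. Logarithms are to base 2.

For $i\in\mathbb Z/d\mathbb Z$, let $H_i\subset G$ be the copy of $SU(2)$ that acts on the ordered pair $(e_i,e_{i+1})$ and fixes the other basis vectors. Given a Borel probability measure $\eta$ on $SU(2)$, let $\eta_i$ be its copy on $H_i$. Put
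$$
\nu=\frac1d\sum_i\eta_i,\qquad \tau_gf(x)=f(gx),\qquad Tf=\int\tau_gf\,d\nu(g).
$$

**Theorem 1.** *Suppose that $\operatorname{supp}\eta$ generates a dense subgroup of $SU(2)$. There is $C=C(\eta)$ such that, for every $d\ge2$, every $0<\varepsilon\le\frac12$ and every 1-Lipschitz $f:G\to\mathbb C$,*
$$
\sup_{x\in G}\Big|T^nf(x)-\int f\,dm\Big|\le\varepsilon
\qquad\text{whenever}\qquad n\ge C\,d^{18}\log^7(1/\varepsilon).
$$

Thus, from any starting point, the law of the walk is within $\varepsilon$ of $m$ in Wasserstein distance. We assume no symmetry, laziness, algebraicity or regularity of $\eta$.

This is the main theorem of Bourgain [1, Proposition 2], with explicit exponents. He obtains "$\varepsilon$-approximation" from an $L^2$ decay estimate for Lipschitz functions [1, Proposition 3]. Theorem 1 contains that estimate, even in the supremum norm. Indeed, if $f$ has mean zero and is $B$-Lipschitz, with $B\ge1$, and if $0<\rho\le\frac12$, then $\|T^nf\|_\infty\le\rho$ for $n\ge Cd^{18}\log^7(B/\rho)$.

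### Previous results

Varjú [8] proved polylogarithmic mixing on each fixed compact semisimple group. His power of the logarithm is better than ours, but his constants depend on the group. For Haar-distributed rotations, bounds polynomial in the dimension come from Hurwitz's factorization of Haar measure, as in Diaconis and Saloff-Coste [4]. For the related model of random quantum circuits, general gates are compared with Haar gates in [7, 9], with Varjú's theorem as an input.

The only proof I know in the literature for the present walk and general $\eta$ is Bourgain's. It has five steps.

1. Varjú's theorem gives equidistribution in each $H_i$ at scale $d^{-C}$.
2. A diameter bound for the symmetric group gives approximate rotations of non-adjacent coordinates.
3. A Lie algebra approximation assembles these into a $d^{-C}$-net of $SU(d)$.
4. The Solovay–Kitaev theorem in $SU(d)$, with control of its dependence on $d$, refines this net.
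5. Short words bound the displacement of an almost invariant function, and the resulting inequality is iterated.

### What is new

We keep the idea of step 5 and replace steps 1–4 by the three short lemmas of Section 2. Two observations make this possible.

* **Refine the net before raising the dimension.** In $SU(2)$, the intermediate value theorem suffices to refine a net, and the initial mesh can be $1/24$ for every $d$. Compactness therefore replaces Varjú's theorem. The passage to $SU(d)$ is then exact, by elimination.
* **Use words with exponent sum zero.** If $T$ barely reduces norms, each generator acts on the sequence $f,Tf,T^2f,\dots$ approximately as a shift. A word with exponent sum zero then approximately fixes a middle term. This treats every $\eta$ at once, with no reduction to symmetric measures and no separate aperiodicity argument.

Sections 2 and 3 are the entire proof. Section 4, which is not needed for Theorem 1, improves the time to $Cd^6\log^7(d/\varepsilon)$ and derives a restricted spectral gap.

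The individual tools are classical. Lemma 3 is a Solovay–Kitaev recursion (see [2]), and its use of two conjugates of one small element is taken from Kuperberg [6]. Lemma 4 is Hurwitz–Givens elimination. Deducing spectral estimates from word lengths is the method of [3], used for compact groups in [5, 8, 1].

## 2. Three lemmas on matrices

A set $A\subset SU(2)$ is *$\delta$-dense* if every element of $SU(2)$ is at distance at most $\delta$ from some element of $A$. We write $A^k$ for the set of products of $k$ elements of $A$.

**Lemma 2.** *If $z,h\in SU(2)$ and $|z-1|\le|h-h^{-1}|$, then*
$$z=xhx^{-1}\cdot yh^{-1}y^{-1}\qquad\text{for some }x,y\in SU(2).$$

*Proof.* An element with eigenvalues $e^{\pm\mathrm i\theta}$, $0\le\theta\le\pi$, has distance $2\sin(\theta/2)$ from $1$. So elements at the same distance from $1$ are conjugate. In particular, $h^{-1}$ is conjugate to $h$.

The continuous function $u\mapsto|uhu^{-1}h^{-1}-1|=|uhu^{-1}-h|$ therefore takes the values $0$ and $|h^{-1}-h|$. Since $SU(2)$ is connected, it takes the value $|z-1|$ at some $u$. Then $z=y(uhu^{-1}h^{-1})y^{-1}$ for some $y$. Put $x=yu$. ∎

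**Lemma 3.** *Let $A=A^{-1}\subset SU(2)$ be $\frac1{24}$-dense and let $0<r\le\frac12$. Then $A^k$ is $r$-dense for some $k\le8\log^3(1/r)$.*

*Proof.* We first show that if $A=A^{-1}$ is $\delta$-dense, with $\delta\le\frac1{24}$, then $A^7$ is $12\delta^2$-dense.

Approximating a point at distance $2\delta$ from $1$ gives $h\in A$ with $\delta\le|h-1|\le3\delta$. Hence
$$|h-h^{-1}|=|h^2-1|\ge2|h-1|-|h-1|^2\ge\delta.$$
Given $g\in SU(2)$, choose $a\in A$ with $|ga^{-1}-1|\le\delta$. By Lemma 2,
$$g=xhx^{-1}\cdot yh^{-1}y^{-1}\cdot a.$$
Replace $x$ and $y$ by elements of $A$ within $\delta$ of them. The new product lies in $A^7$. Since $xhx^{-1}=1+x(h-1)x^{-1}$, this factor moves by at most $2\delta|h-1|\le6\delta^2$. The same holds for $yh^{-1}y^{-1}$, which proves the claim.

Starting from $\delta=\frac1{24}$, induction shows that $A^{7^j}$ is $\frac1{12}2^{-2^j}$-dense. Take the least $j\ge0$ with $2^j\ge\log(1/r)$. Then $A^{7^j}$ is $r$-dense, and $7^j\le(2^j)^3\le8\log^3(1/r)$. ∎

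**Lemma 4.** *Every $g\in SU(d)$ is a product of elements of $H_0,\dots,H_{d-2}$ in which each subgroup is used at most $d$ times.*

*Proof.* Any $v\in\mathbb C^2$ can be mapped to $(0,|v|)$ by an element of $SU(2)$. Multiplying $g$ on the left by suitable elements of $H_0,H_1,\dots,H_{d-2}$, in turn, therefore makes its last column $e_{d-1}$. The resulting matrix lies in $SU(d-1)$. Continue by induction, down to $SU(1)=\{1\}$. ∎

## 3. Proof of Theorem 1

Write $\|\cdot\|$ for the norm of $L^2(G,m)$. Let $\mathcal F$ be the set of 1-Lipschitz functions of mean zero. This set is convex, is preserved by $T$ and by every $\tau_g$, and its members satisfy $\|f\|_\infty\le2$. Each $\tau_g$ is an isometry, $\tau_{gh}=\tau_h\tau_g$, and $T$ does not increase $\|\cdot\|$ or $\|\cdot\|_\infty$. Implied constants depend only on $\eta$.

### Step 1. A finite set of words, independent of $d$

Call a word $s_1^{\pm1}\cdots s_k^{\pm1}$, with letters $s_t\in\operatorname{supp}\eta$, *balanced* if its exponents sum to zero.

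For $h=\operatorname{diag}(\mathrm i,-\mathrm i)$ we have $|h-h^{-1}|=2$. So by Lemma 2, every element of $SU(2)$ has the form $xhx^{-1}yh^{-1}y^{-1}$. Approximating $x,y,h$ by words shows that the values of balanced words are dense.

By compactness, fix a finite set $W$ of balanced words whose values are $\frac1{48}$-dense. Let $q$ be their maximal length. Let $p$ be the least $\eta$-measure of a closed ball of radius $\frac1{48q}$ centred at a letter occurring in $W$. These finitely many letters lie in the support, so $p>0$. Put $C_0=8q/\sqrt p$.

### Step 2. The main inequality

*For $f\in\mathcal F$, $0<r\le\frac12$ and $L=\log(1/r)$, we claim that*
$$
\|T^{2q}f\|\le d^2\Big(C_0L^3\sqrt{\|f\|^2-\|T^{2q}f\|^2}+r\Big).\tag{1}
$$

Put $f_j=T^jf$ and $\Delta=\|f_0\|^2-\|f_{2q}\|^2$. Define continuous functions $D,E\ge0$ on $G$ by
$$
D(g)=\|\tau_gf_q-f_q\|,\qquad E(g)^2=\sum_{j=0}^{2q-1}\|\tau_gf_j-f_{j+1}\|^2.
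$$
We have $D(gh)\le D(g)+D(h)$ and $D(g^{-1})=D(g)$. Since $f_q$ is 1-Lipschitz,
$$\omega:=\max_{|b-1|\le r}D(b)\le r.$$
The $\nu$-average of $\tau_gf_j$ is $f_{j+1}$, so
$$\int\|\tau_gf_j-f_{j+1}\|^2\,d\nu(g)=\|f_j\|^2-\|f_{j+1}\|^2.$$
Summing over $j$ gives $\int E^2\,d\nu=\Delta$. With $E_i=(\int E^2\,d\eta_i)^{1/2}$, this reads $\sum_iE_i^2=d\Delta$. By Cauchy–Schwarz, $\sum_iE_i\le d\sqrt\Delta$.

Fix $i$ and identify $H_i$ isometrically with $SU(2)$. For each letter $s$ occurring in $W$, let $s'$ minimize $E$ on the closed ball of radius $\frac1{48q}$ about $s$ in $H_i$. This ball has $\eta_i$-measure at least $p$, so $E(s')\le E_i/\sqrt p$. Replacing each $s$ by $s'$ moves the value of each word of $W$ by at most $\frac1{48}$. The values of the resulting words $w'$ are therefore $\frac1{24}$-dense.

For $0\le j<2q$,
$$
\|\tau_{s'}f_j-f_{j+1}\|=\|\tau_{s'}^{-1}f_{j+1}-f_j\|\le E_i/\sqrt p.
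$$
Apply the letters of $w'$ to $f_q$, from left to right. Each raises or lowers the index by one, according to its exponent, and adds an error of at most $E_i/\sqrt p$. There are at most $q$ letters, so the index stays in $[0,2q]$. It ends at $q$ because the word is balanced. Hence $D(w')\le qE_i/\sqrt p$.

The symmetric set $A=\{a\in H_i:D(a)\le qE_i/\sqrt p\}$ is thus $\frac1{24}$-dense. By Lemma 3, each $u\in H_i$ is a product of at most $8L^3$ elements of $A$ and one element within $r$ of $1$. Therefore
$$D(u)\le C_0L^3E_i+\omega\qquad(u\in H_i).$$
Lemma 4 now gives $\max_GD\le d\sum_i(C_0L^3E_i+\omega)$.

Finally, $f_q$ has mean zero, so $f_q=\int(f_q-\tau_gf_q)\,dm(g)$. Consequently
$$
\|f_{2q}\|\le\|f_q\|\le\max_GD\le d^2\big(C_0L^3\sqrt\Delta+\omega\big).\tag{2}
$$
Since $\omega\le r$, this proves (1).

### Step 3. Iteration

Let $f\in\mathcal F$, and put $K=2C_0d^2L^3$ and $a_j=\|T^{2qj}f\|$. The sequence $a_j$ is non-increasing, and $a_0\le2$.

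If $a_{j+1}>2d^2r$, then (1), applied to $T^{2qj}f$, gives $a_{j+1}^2\le K^2(a_j^2-a_{j+1}^2)$. Since $1+t\ge2^t$ on $[0,1]$,
$$a_{j+1}^2\le(1+K^{-2})^{-1}a_j^2\le2^{-1/K^2}a_j^2.$$
Let $J=\lceil2K^2L\rceil$. If $a_J>2d^2r$, this applies to all $j<J$ and gives $a_J\le2\cdot2^{-L}=2r$, a contradiction. Hence
$$
\|T^nf\|\le2d^2r\quad\text{for all }n\ge2qJ,\qquad\text{and}\qquad 2qJ=O(d^4L^7).\tag{3}
$$

### Step 4. From $L^2$ to the supremum norm

Let $0<t\le1$. Comparing volumes of operator-norm balls in $M_d(\mathbb C)\cong\mathbb R^{2d^2}$ shows that a $t$-separated subset of $G$ has at most $(1+2/t)^{2d^2}\le(3/t)^{2d^2}$ points. The $t$-balls about a maximal such set cover $G$. So every $t$-ball in $G$ has Haar measure at least $(t/3)^{2d^2}$.

If $F\in\mathcal F$ and $|F(x)|>\varepsilon$, then $|F|>\varepsilon/2$ on the ball of radius $\varepsilon/2$ about $x$. Thus, for $F\in\mathcal F$,
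$$
\|F\|\le\tfrac\varepsilon2\,(\varepsilon/6)^{d^2}\quad\Longrightarrow\quad\|F\|_\infty\le\varepsilon.\tag{4}
$$

To prove the theorem, subtract the mean from $f$ and define $r$ by $2d^2r=\frac\varepsilon2(\varepsilon/6)^{d^2}$. Then $L=O(d^2\log(1/\varepsilon))$. By (3) and (4), $\|T^nf\|_\infty\le\varepsilon$ for all $n\ge Cd^{18}\log^7(1/\varepsilon)$. ∎

## 4. Complements

We keep the hypothesis of Theorem 1 and the notation of Section 3.

### A smaller power of $d$

The exponent 18 arises because $r$ was exponentially small in $d^2$. We can avoid this by allowing a small perturbation of the function at each stage.

**Proposition 5.** *The conclusion of Theorem 1 holds for all $n\ge C(\eta)\,d^6\log^6(d/\varepsilon)\log(1/\varepsilon)$.*

*Proof.* Given $f\in\mathcal F$, choose $b$ with $|b-1|\le r$ and $D(b)=\omega$. Let $f^*$ be whichever of
$$T^{2q}f\qquad\text{and}\qquad T^q\big(\tfrac12(f_q+\tau_bf_q)\big)$$
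has the smaller $L^2$ norm. Then $f^*\in\mathcal F$ and $\|f^*-T^{2q}f\|_\infty\le r$.

The parallelogram law gives $\|\frac12(f_q+\tau_bf_q)\|^2=\|f_q\|^2-\omega^2/4$. Hence $\|f\|^2-\|f^*\|^2\ge\max(\Delta,\omega^2/4)$. By (2), $\|f^*\|^2\le K^2(\|f\|^2-\|f^*\|^2)$, and so $\|f^*\|^2\le2^{-1/K^2}\|f\|^2$.

Repeating the operation $f\mapsto f^*$ a total of $N$ times gives $F\in\mathcal F$ with
$$\|F-T^{2qN}f\|_\infty\le Nr,\qquad\|F\|^2\le4\cdot2^{-N/K^2}.$$
By (4), applied with $\varepsilon/2$, we have $\|F\|_\infty\le\varepsilon/2$ for some
$$N=O\big(K^2d^2\log(1/\varepsilon)\big)=O\big(d^6L^6\log(1/\varepsilon)\big).$$
Take $r=c(\varepsilon/d)^7$ with $0<c\le1$. With implied constants independent of $c$,
$$Nr=O(d^6rL^7)=O(d^6r^{6/7})=O(c^{6/7}\varepsilon^6).$$
For small $c=c(\eta)$ this is at most $\varepsilon/2$. Then $\|T^nf\|_\infty\le\varepsilon$ for all $n\ge2qN$, and $L=O(\log(d/\varepsilon))$. ∎

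### The restricted spectral gap

Bourgain's intermediate estimate [1, Proposition 1′] concerns a single step of the walk. His derivation of it uses the symmetry of $\nu$. We recover it in that case, and for all $\eta$ when $d\ge4$.

**Proposition 6.** *Suppose that $\eta$ is symmetric or that $d\ge4$. If $f$ has mean zero, $\|f\|=1$, and $f$ is $B$-Lipschitz with $B\ge1$, then*
$$\|Tf\|\le1-c(\eta)\,d^{-4}\log^{-6}(dB).$$

*Proof.* It suffices to show that, for $\varphi\in\mathcal F$ and $\Delta_1=\|\varphi\|^2-\|T\varphi\|^2$,
$$\|\varphi\|\le d^2\big(C(\eta)L^3\sqrt{\Delta_1}+r\big).\tag{5}$$
The proposition follows on taking $\varphi=f/B$ and $r=1/(2d^2B)$.

If $\eta$ is symmetric, then $T$ is self-adjoint. Since $1-t^{4q}\le2q(1-t^2)$ on $[-1,1]$, we have $\Delta:=\|\varphi\|^2-\|T^{2q}\varphi\|^2\le2q\Delta_1$. Also $\|\varphi\|\le\|T^{2q}\varphi\|+\sqrt\Delta$. So (1) implies (5).

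If $d\ge4$, repeat Step 2 with $D(g)=\|\tau_g\varphi-\varphi\|$ and $E(g)=\|\tau_g\varphi-T\varphi\|$. Now $\int E^2d\nu=\Delta_1$, and only the bound on $D(w')$ needs a new argument. Choose $v\in H_{i+2}$ with $E(v)\le E_{i+2}$. Then
$$D(s'v^{-1})=\|\tau_{s'}\varphi-\tau_v\varphi\|\le E_i/\sqrt p+E_{i+2}.$$
Since $v$ commutes with $H_i$, replacing every $s'$ by $s'v^{-1}$ does not change the value of a balanced word. Hence $D(w')\le q(E_i+E_{i+2})/\sqrt p$. The rest of Step 2 gives (5), with constant $2C_0$. ∎

Some restriction is necessary in this one-step estimate, although none is needed in Theorem 1. Take $d=2$ and
$$a=\begin{pmatrix}\cos1&\mathrm i\sin1\\ \mathrm i\sin1&\cos1\end{pmatrix},\qquad t=\operatorname{diag}(e^{\mathrm i},e^{-\mathrm i}).$$
Let $\eta$ be uniform on $\{a,ta\}$. This set generates a dense subgroup, and $\operatorname{supp}\nu=\{a,ta,t^{-1}a\}$. The mean-zero function $f(x)=|x_{00}|^2-\frac12$ satisfies $Tf=\tau_af$, so $\|Tf\|=\|f\|$.

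We do not claim that our exponents are sharp. We also do not treat the different, time-inhomogeneous walk mentioned as a variant at the end of [1].

## References

[1] J. Bourgain, *On random walks in large compact Lie groups*, arXiv:1501.01597 (2015).

[2] C. M. Dawson and M. A. Nielsen, *The Solovay–Kitaev algorithm*, Quantum Inf. Comput. 6 (2006), 81–95.

[3] P. Diaconis and L. Saloff-Coste, *Comparison techniques for random walk on finite groups*, Ann. Probab. 21 (1993), 2131–2156.

[4] P. Diaconis and L. Saloff-Coste, *Bounds for Kac's master equation*, Comm. Math. Phys. 209 (2000), 729–755.

[5] D. Dolgopyat, *On mixing properties of compact group extensions of hyperbolic systems*, Israel J. Math. 130 (2002), 157–205.

[6] G. Kuperberg, *Breaking the cubic barrier in the Solovay–Kitaev algorithm*, arXiv:2306.13158 (2023).

[7] M. Oszmaniec, A. Sawicki and M. Horodecki, *Epsilon-nets, unitary designs and random quantum circuits*, arXiv:2007.10885 (2020).

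[8] P. P. Varjú, *Random walks in compact groups*, Doc. Math. 18 (2013), 1137–1175.

[9] T. Yada, R. Suzuki, Y. Mitsuhashi and N. Yoshioka, *Non-Haar random circuits form unitary designs as fast as Haar random circuits*, arXiv:2504.07390 (2025).
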